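\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\F}{{\bf F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Strong diamagnetism in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the lowest eigenvalue $\lambda_1(B)$ of the magnetic Neumann Laplacian, whose monotonicity decides whether the normal state of a superconductor becomes stable at a single value of the applied field. We prove two lower bounds on $\lambda_1'(B)$ with absolute constants, valid in all bounded convex planar domains and requiring neither a weak nor a strong field. They imply that $\lambda_1$ increases at all field strengths for every convex domain close to a disc, and for every convex domain with a sufficiently sharp corner. We also show that, among smooth simply connected domains, monotonicity fails for fields arbitrarily close to the uniform one.
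\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Type II superconductor becomes normal when the applied magnetic field is strong enough. Whether this happens once, at a well-defined field $H_{C_3}$, depends on the shape of the sample: a thin ring may pass several times between the two states, which is the Little-Parks effect \cite{FS,HK}. The asymptotics of $H_{C_3}$ for large values of the Ginzburg-Landau parameter $\kappa$ has a long history, see \cite{LP,HM,FHbook}. In that limit the uniqueness of the transition was established by Fournais and Helffer for smooth cross sections \cite{FH1,FH2}, and by Bonnaillie-No\"el and Fournais for cross sections with corners \cite{BoFo}. These proofs rest on strong field asymptotics and give no information at finite fields. The aim of this paper is to obtain such information, for convex samples with or without corners.

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $\F(x)=\frac12(-x_2,x_1)$. The Ginzburg-Landau energy in the applied field $H$ is
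\begin{multline*}
{\mathcal E}_{\kappa,H}[\psi,{\bf A}]=\int_\Omega\Big\{|(-i\nabla-\kappa H{\bf A})\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4\Big\}\,dx\\
+\kappa^2H^2\int_{\R^2}|\curl{\bf A}-1|^2\,dx .
\end{multline*}
Its Hessian at the normal state $(0,\F)$ is governed by the quadratic form
\[
Q_{\Omega,B}[u]=\int_\Omega|(-i\nabla-B\F)u|^2\,dx,\qquad u\in H^1(\Omega),
\]
with $B=\kappa H$. We denote the lowest eigenvalue of this form by $\lambda_1(B)=\lambda_{1,\Omega}(B)$. It is a locally Lipschitz function of $B$, with one-sided derivatives $\lambda_{1,+}'\le\lambda_{1,-}'$. The normal state is linearly stable precisely when $\lambda_1(\kappa H)\ge\kappa^2$, and one defines the local critical fields
\begin{align*}
\underline H^{\rm loc}_{C_3}(\kappa)&=\inf\{H>0:\lambda_1(\kappa H)\ge\kappa^2\},\\
\overline H^{\rm loc}_{C_3}(\kappa)&=\sup\{H>0:\lambda_1(\kappa H)<\kappa^2\}.
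\end{align*}
They agree for every $\kappa$ if $\lambda_1$ is strictly increasing on $(0,\infty)$, a property called global strong diamagnetism.

This property was recently proved for the disc by L\'ena and Sundqvist \cite{LS}, after work of Helffer and L\'ena \cite{HL}, by separation of variables. As far as we know, it has not been proved for any other bounded planar domain. It is asked in \cite{LS} whether it holds for all smooth simply connected domains, or at least for all convex ones. We do not settle these questions, but we give a partial answer to the second and show that the first is a borderline problem.

Our first result is a differential inequality.

\begin{theorem}\label{thm:high}~\\
Let $\Omega\subset\R^2$ be a bounded convex domain. Then, for all $B>0$,
\begin{equation}\label{eq:main}
\big|B\lambda_{1,\pm}'(B)-2\lambda_1(B)\big|\le B .
\end{equation}
In particular, $\lambda_{1,\pm}'(B)>0$ whenever $\lambda_1(B)>B/2$.
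\end{theorem}

Equivalently, the ground state energy of $(-ih\nabla-\F)^2$ in a convex domain is a $1$-Lipschitz function of $h$. The theorem also shows that $\lambda_1(\kappa H)-\kappa^2$ changes sign upwards at each of its zeros in $(0,2\kappa)$, so that there is at most one such zero. Thus, for every convex sample and every $\kappa$, the stability of the normal state changes at most once below twice the bulk critical field $H_{C_2}=\kappa$.

The second result concerns the opposite end of the range of $\lambda_1(B)/B$.

\begin{theorem}\label{thm:low}~\\
There exist absolute constants $\eta_0,c_0>0$ with the following property. If $\Omega\subset\R^2$ is a bounded convex domain, $B>0$ and $\lambda_1(B)\le\eta_0B$, then
\[
B\lambda_{1,\pm}'(B)\ge c_0\lambda_1(B).
\]
\end{theorem}

To state the consequences, let $\mu_1(\alpha)>0$ be the bottom of the spectrum for $B=1$ in the infinite sector of opening $\alpha$, see \cite{Bo}, and let $\Theta_0=\mu_1(\pi)=0.59\ldots$. At each boundary point $x$, a convex domain has a tangent sector of opening $\alpha(x)\in(0,\pi]$. We set
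\[
\Lambda=\inf_{x\in\partial\Omega}\mu_1(\alpha(x))\le\Theta_0 .
\]
By a theorem of Kachmar and Sundqvist \cite{KS2}, which we will not need, $\Lambda<\Theta_0$ as soon as there is a corner. We write $\D$ for the unit disc.

\begin{theorem}\label{thm:global}~\\
There exist absolute constants $\varepsilon_0,\alpha_0>0$ such that the following holds for every bounded convex domain $\Omega\subset\R^2$.
\begin{enumerate}
\item If $(1-\varepsilon_0)\D\subset\Omega\subset\D$, then $\lambda_1$ is strictly increasing on $(0,\infty)$.
\item If $\Omega$ has a corner of opening at most $\alpha_0$, then $\lambda_1$ is strictly increasing on $(0,\infty)$.
\item In all cases, $\lambda_1$ is strictly increasing for large $B$. More precisely, $\lambda_1(B)/B\to\Lambda>0$ as $B\to\infty$. If $\Lambda<\Theta_0$, then $\lambda_{1,\pm}'(B)\to\Lambda$. If $\Lambda=\Theta_0$, then $\liminf\lambda_{1,\pm}'(B)\ge2\Theta_0-1$.
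\end{enumerate}
In cases {\rm(1)} and {\rm(2)}, $\underline H^{\rm loc}_{C_3}(\kappa)=\overline H^{\rm loc}_{C_3}(\kappa)$ for every $\kappa>0$.
\end{theorem}

The conclusions are invariant under dilations and rigid motions. So global strong diamagnetism holds, for example, for regular polygons with sufficiently many sides, for ellipses of small eccentricity and for all triangles with one sufficiently small angle. Part (1) uses the result of \cite{LS}, but does not follow from it by continuity. Corners are allowed, and they change the leading term of $\lambda_1$ at strong fields \cite{BoDa}. The uniformity in Theorems~\ref{thm:high} and~\ref{thm:low} is what confines the problem to a compact range of fields.

\begin{remark}~\\
For a general convex domain our results leave open the range $\eta_0<\lambda_1(B)/B\le1/2$. The constant $\eta_0$ given by the proof is small, and we have not tried to optimize it.
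\end{remark}

Finally we consider simply connected domains. For a smooth function $\beta$ on $\R^2$, let $\lambda_{1,\Omega}^\beta(B)$ be defined like $\lambda_{1,\Omega}(B)$, with $\F$ replaced by a vector potential whose curl is $\beta$.

\begin{theorem}\label{thm:critical}~\\
There exists a radial function $\varphi\in C_0^\infty(\D)$ such that the following holds for all sufficiently small $\varepsilon>0$. With $\beta=1+\varepsilon\varphi$, there are a bounded star-shaped domain $\Omega\supset\D$ with $C^\infty$ boundary and field strengths $2<B_1<B_2<4$ for which
\[
\lambda^\beta_{1,\Omega}(B_1)>\lambda^\beta_{1,\Omega}(B_2).
\]
\end{theorem}

Failure of monotonicity without holes was known in the disc, for fields whose mean is more than about twice their boundary value \cite{FS}, and for an attractive Robin condition \cite{KS1}. In Theorem~\ref{thm:critical} the boundary condition is Neumann and the field is as close to uniform as we like, in every $C^k$-norm. The domain depends on $\varepsilon$. Hence, if global strong diamagnetism holds for all simply connected domains, its proof must use the uniformity of the field exactly.

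Theorem~\ref{thm:high} is proved by testing the minimality of a ground state $u$ against the functions $x_ku$ and $\partial_ku$. The use of derivatives as trial states, with a boundary term whose sign comes from convexity, is a classical idea; see \cite{CH}, and \cite{JS} for the Ginzburg-Landau model. Theorem~\ref{thm:low} uses the gauge given by the torsion function, as in \cite{FH3}. Theorem~\ref{thm:critical} starts from an observation of Helffer and Nicoleau \cite{HN}: the lowest magnetic Steklov eigenvalue of the disc has vanishing right derivative where two angular momenta cross.

\section{Basic identities}

We write $D=\nabla-iB\F$, so that $[D_1,D_2]=-iB$. Let $u$ be a ground state, always normalized in $L^2(\Omega)$, and let $\lambda=\lambda_1(B)$. Define
\[
\rho=|u|^2,\qquad j=\Im(\overline uDu),\qquad J=2\Im(\overline{D_1u}\,D_2u).
\]
The function $u$ is smooth inside $\Omega$, and the commutation relation gives
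\begin{equation}\label{eq:curl}
\curl j=J-B\rho,\qquad |J|\le|Du|^2 .
\end{equation}
The derivative of $Q_{\Omega,B}[u]$ with respect to $B$, at fixed $u$, is
\[
M[u]=-2\int_\Omega\F\cdot j\,dx .
\]
By first order perturbation theory,
\begin{equation}\label{eq:FH}
\lambda_{1,+}'(B)=\min_uM[u],\qquad\lambda_{1,-}'(B)=\max_uM[u],
\end{equation}
where $u$ runs over the ground states.

The sesquilinear form
\[
q(v,w)=\int_\Omega\big(Dv\cdot\overline{Dw}-\lambda v\overline w\big)\,dx,\qquad q[v]=q(v,v),
\]
is non-negative on $H^1(\Omega)$, and $q(u,\cdot)=0$. Let $\phi$ be a real Lipschitz function. Subtracting $q(u,\phi v)=0$ from $q(\phi u,v)$, we get
\begin{equation}\label{eq:product}
q(\phi u,v)=\int_\Omega\nabla\phi\cdot\big(u\overline{Dv}-\overline vDu\big)\,dx,\qquad v\in H^1(\Omega).
\end{equation}
The choices $v=u$ and $v=\phi u$ give
\begin{equation}\label{eq:IMS}
\int_\Omega\nabla\phi\cdot j\,dx=0,\qquad q[\phi u]=\int_\Omega|\nabla\phi|^2\rho\,dx .
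\end{equation}

We will also need continuity with respect to the domain.

\begin{lemma}\label{lem:cont}~\\
Let $\Omega_n,\Omega$ be bounded convex domains with $\overline{\Omega_n}\to\overline\Omega$ in the Hausdorff distance, and let $B_n\to B$. Then $\lambda_{1,\Omega_n}(B_n)\to\lambda_{1,\Omega}(B)$. If $u_n$ are corresponding ground states, then along a subsequence $M[u_n]\to M[u]$ for a ground state $u$ of $Q_{\Omega,B}$.
\end{lemma}

\begin{proof}
We may assume $0\in\Omega$. The Minkowski functionals $p_n$ of $\Omega_n$ are convex and converge locally uniformly to the Minkowski functional $p$ of $\Omega$, so $\nabla p_n\to\nabla p$ almost everywhere. The maps $\Phi_n(x)=x\,p(x)/p_n(x)$ from $\Omega$ onto $\Omega_n$ are therefore uniformly bi-Lipschitz, they tend uniformly to the identity, and their differentials tend almost everywhere to the identity matrix.

Pulled back by $\Phi_n$, the forms have bounded, uniformly elliptic coefficients which converge almost everywhere. Testing with a fixed ground state gives $\limsup\lambda_{1,\Omega_n}(B_n)\le\lambda_{1,\Omega}(B)$. Hence any subsequence of $u_n\circ\Phi_n$ has a further subsequence converging to some $u$, weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. By lower semicontinuity $u$ is a ground state and the eigenvalues converge. Each term of $M[u_n]$ contains at most one derivative of $u_n$, so $M[u_n]\to M[u]$.
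\end{proof}

\section{Proof of Theorem~\ref{thm:high}}

\begin{proposition}\label{prop:Bochner}~\\
Let $\Omega$ be bounded, smooth and simply connected, and let $\gamma$ be the curvature of $\partial\Omega$, with $\gamma\ge0$ for convex domains. Every ground state satisfies
\begin{equation}\label{eq:refined}
\big(BM[u]-2\lambda\big)^2\le B^2-2\int_{\partial\Omega}\gamma|Du|^2\,ds .
\end{equation}
\end{proposition}

\begin{proof}
By elliptic regularity $u\in C^\infty(\overline\Omega)$. Put
\[
K=\int_{\partial\Omega}\gamma|Du|^2\,ds,\qquad Y=B+\int_\Omega J\,dx .
\]
We will prove the identities
\begin{equation}\label{eq:three}
\begin{gathered}
\sum_kq[x_ku]=2,\qquad\sum_kq[\partial_ku]=\frac{B^2}2-K,\\
\sum_k\Re\,q(x_ku,\partial_ku)=BM[u]-2\lambda,
\end{gathered}
\end{equation}
where $k$ runs over $\{1,2\}$. Since $q\ge0$, the Cauchy-Schwarz inequality then gives \eqref{eq:refined}. We use the decomposition $\partial_ku=D_ku+iBF_ku$.

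\smallskip\noindent{\it Step 1: terms containing a linear multiplier.}
By \eqref{eq:IMS},
\begin{equation}\label{eq:a}
\sum_kq[x_ku]=2,\qquad\sum_kq[F_ku]=\frac12 .
\end{equation}
Since $\partial_kF_k=0$, formula \eqref{eq:product} gives
\begin{equation}\label{eq:b}
\sum_kq(x_ku,iF_ku)=-i\int_\Omega\F\cdot\big(u\overline{Du}-\overline uDu\big)\,dx=M[u].
\end{equation}
The same formula gives
\[
q(x_lu,D_ku)=\int_\Omega\big(u\,\overline{D_lD_ku}-D_lu\,\overline{D_ku}\big)\,dx .
\]
Using the eigenvalue equation and the commutation relation, we find
\begin{equation}\label{eq:c}
\sum_kq(x_ku,D_ku)=-2\lambda,\qquad q(x_1u,D_2u)-q(x_2u,D_1u)=iY .
\end{equation}
The second of these identities means that
\begin{equation}\label{eq:d}
\sum_kq(iF_ku,D_ku)=-Y/2 .
\end{equation}
The last identity in \eqref{eq:three} follows from \eqref{eq:b} and \eqref{eq:c}.

\smallskip\noindent{\it Step 2: the covariant derivatives.}
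With ${\mathcal H}=-D_1^2-D_2^2$ we have, in $\Omega$,
\[
({\mathcal H}-\lambda)D_1u=-2iBD_2u,\qquad({\mathcal H}-\lambda)D_2u=2iBD_1u .
\]
Green's formula therefore yields
\[
\sum_kq[D_ku]=2B\int_\Omega J\,dx+\frac12\int_{\partial\Omega}\partial_\nu|Du|^2\,ds ,
\]
where $\nu$ is the exterior unit normal. Let $\tau=(-\nu_2,\nu_1)$. On the boundary $\nu\cdot Du=0$, so $Du=(\tau\cdot Du)\tau$. Differentiating the boundary condition along $\partial\Omega$ gives
\[
\sum_{k,l}\tau_k\nu_lD_kD_lu=-\gamma\,\tau\cdot Du .
\]
After commuting $D_k$ and $D_l$, we obtain
\[
\frac12\partial_\nu|Du|^2=\Re\Big\{\overline{\tau\cdot Du}\,\big(-\gamma\,\tau\cdot Du-iBu\big)\Big\}=-\gamma|Du|^2-B\,\tau\cdot j .
\]
By Stokes' formula and \eqref{eq:curl}, $\int_{\partial\Omega}\tau\cdot j\,ds=\int_\Omega J\,dx-B$. Hence
\begin{equation}\label{eq:e}
\sum_kq[D_ku]=BY-K .
\end{equation}

\smallskip\noindent{\it Step 3: cancellation of $Y$.}
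Combining \eqref{eq:a}, \eqref{eq:d} and \eqref{eq:e},
\[
\sum_kq[\partial_ku]=(BY-K)-BY+\frac{B^2}2=\frac{B^2}2-K .
\]
This proves \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]~\\
At $h=1/B$, the one-sided derivatives of $E(h)=h^2\lambda_1(1/h)$ are the two numbers $\big(2\lambda_1(B)-B\lambda_{1,\pm}'(B)\big)/B$. So \eqref{eq:main} says exactly that $E$ is $1$-Lipschitz. For smooth convex domains this follows from Proposition~\ref{prop:Bochner} and \eqref{eq:FH}. An arbitrary bounded convex domain is a Hausdorff limit of smooth ones, and by Lemma~\ref{lem:cont} its function $E$ is a pointwise limit of $1$-Lipschitz functions.
\end{proof}

\section{Proof of Theorem~\ref{thm:low}}

A dilation of $\Omega$ reduces the problem to $B=1$ without changing $\lambda_1(B)/B$ or $\lambda_{1,\pm}'(B)$. We take $B=1$ throughout this section and write $Q=Q_{\Omega,1}$. All constants are absolute.

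\subsection{Geometric estimates}~\\
Let $d(x)=\dist(x,\partial\Omega)$. For $x\in\overline\Omega$ and $\ell>0$, let $\Omega(x,\ell)$ be the intersection of $\Omega$ with the open disc of center $x$ and radius $\ell$, and let $r(x,\ell)$ be its inradius. Contracting towards $x$ and using convexity, we see that for $0<t\le1$,
\begin{equation}\label{eq:contract}
r(x,t\ell)\ge t\,r(x,\ell),\qquad|\Omega(x,t\ell)|\ge t^2|\Omega(x,\ell)| .
\end{equation}
The width of a planar convex set is at most three times its inradius. There are therefore Cartesian coordinates $z$, centered at $x$, in which
\begin{equation}\label{eq:strip}
|z_2|\le3r(x,\ell)\quad\text{on }\Omega(x,\ell).
\end{equation}

\begin{lemma}\label{lem:trial}~\\
For all $x\in\overline\Omega$ and $L>0$, we have $\lambda\le16\big(L^{-2}+9r(x,L)^2\big)$.
\end{lemma}

\begin{proof}
Use the coordinates of \eqref{eq:strip} with $\ell=L$, the vector potential $(-z_2,0)$ and the trial function $(1-|z|/L)_+$. Its energy is at most $(L^{-2}+9r(x,L)^2)|\Omega(x,L)|$. It is at least $1/2$ on $\Omega(x,L/2)$, so by \eqref{eq:contract} its squared norm is at least $|\Omega(x,L)|/16$.
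\end{proof}

\begin{lemma}\label{lem:cover}~\\
For $\ell,s>0$, let $G(\ell,s)=\{x\in\Omega:r(x,\ell)\ge2s\}$. For all $v\in H^1(\Omega)$,
\begin{equation}\label{eq:cover}
\int_{G(\ell,s)}|v|^2\,dx\le72\int_{\{d\ge s\}}|v|^2\,dx+72\,\ell^2Q[v].
\end{equation}
Furthermore, there exists $C_1\ge72$ such that, for $\ell\ge1$,
\begin{equation}\label{eq:forbidden}
\int_{G(\ell,1/\ell)}|v|^2\,dx\le C_1\ell^2Q[v].
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in G(\ell,s)$ and $U=\Omega(x,\ell)$. Contract $U$ by the factor $1/2$ towards the center of a largest inscribed disc. The resulting set $U'$ satisfies $|U'|=|U|/4$ and $U'\subset U\cap\{d\ge s\}$. Let $g=|v|$ and let $g_U$ be its mean over $U$. The Poincar\'e inequality for convex sets \cite{PW} states that $\|g-g_U\|_{L^2(U)}\le\pi^{-1}\operatorname{diam}(U)\|\nabla g\|_{L^2(U)}$. Together with the diamagnetic inequality, it gives
\[
\|g\|_{L^2(U)}\le2\|g\|_{L^2(U')}+3\|g-g_U\|_{L^2(U)}\le2\|v\|_{L^2(U')}+2\ell\|Dv\|_{L^2(U)} .
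\]
Now let $x$ run over a maximal $\ell$-separated subset of $G(\ell,s)$. The sets $U$ cover $G(\ell,s)$, and no point belongs to more than nine of them. Squaring and summing gives \eqref{eq:cover}.

The eigenvalue $\lambda_{1,\D}(b)$ is continuous and positive for $b>0$, and is asymptotic to $b^2/8$ as $b\to0$ (see \cite{FH3}). By scaling, a disc of radius $s\le1$ has lowest eigenvalue at least $cs^2$ in the unit field. Cover $\{d\ge s\}$ by discs of radius $s$ contained in $\Omega$, with overlap at most nine. We get
\[
cs^2\int_{\{d\ge s\}}|v|^2\,dx\le9Q[v].
\]
Inserting this in \eqref{eq:cover} with $s=1/\ell$ proves \eqref{eq:forbidden}.
\end{proof}

\subsection{The torsion gauge}~\\
Let $T$ solve $-\Delta T=1$ in $\Omega$, with $T=0$ on $\partial\Omega$. Since $\Omega$ is convex, $T$ is Lipschitz. The vector fields $\F$ and $(\partial_2T,-\partial_1T)$ differ by the gradient of a Lipschitz function. By \eqref{eq:IMS}, an integration by parts and \eqref{eq:curl},
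\begin{equation}\label{eq:torsion}
M[u]=-2\int_\Omega T\curl j\,dx\ge2\int_\Omega T\rho\,dx-2\int_\Omega T|Du|^2\,dx .
\end{equation}
The integration by parts is justified by replacing $T$ with $(T-\delta)_+$ and letting $\delta\to0$. We will show that the first integral on the right is at least $c\lambda$ and that the second is at most $C\lambda^2$. Set
\[
\ell=(4C_1\lambda)^{-1/2},
\]
and assume that $\lambda$ is so small that $\ell\ge4$.

\smallskip\noindent{\it The first integral.}
Take $L=(32/\lambda)^{1/2}\ge\ell$ in Lemma~\ref{lem:trial}. This gives $r(x,L)^2\ge\lambda/288$ for every $x\in\Omega$. The ratio $\ell/L$ is an absolute constant, so \eqref{eq:contract} shows that $G(\ell,s)=\Omega$ for $s=c_1\sqrt\lambda$, with some $c_1>0$. Since $72\ell^2\lambda\le1/4$, inequality \eqref{eq:cover} gives $\int_{\{d\ge s\}}\rho\,dx\ge1/96$. Comparison with an inscribed disc shows that $T\ge d^2/4$. Therefore
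\begin{equation}\label{eq:first}
\int_\Omega T\rho\,dx\ge\frac{c_1^2}{384}\,\lambda .
\end{equation}

\smallskip\noindent{\it The second integral.}
Let $S=\Omega\setminus G(\ell,1/\ell)$. This set is non-empty, by \eqref{eq:forbidden} applied to $u$. We make an Agmon type estimate with the weight $\phi=\ell+\dist(\cdot,S)$. By \eqref{eq:IMS}, $Q[\phi u]\le\lambda\|\phi u\|_2^2+1$. As $\phi=\ell$ on $S$, inequality \eqref{eq:forbidden} yields
\[
\|\phi u\|_2^2\le\ell^2+C_1\ell^2Q[\phi u]\le(1+C_1)\ell^2+\tfrac14\|\phi u\|_2^2 .
\]
It follows that $Q[\phi u]\le2$, and hence that
\begin{equation}\label{eq:Agmon}
\|\phi Du\|_2\le\sqrt2+1\le3 .
\end{equation}

Next we bound $T$ by a multiple of $\phi^2$. Let $y\in S$ and use the coordinates of \eqref{eq:strip} centered at $y$. Then $|z_2|\le6/\ell$ on $\Omega(y,\ell)$, and by convexity $|z_2|\le6\ell^{-2}\max(\ell,|z|)$ on all of $\Omega$. The function
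\[
P(z)=36\ell^{-4}\big(\ell^2+|z|^2\big)-z_2^2
\]
is thus non-negative on $\overline\Omega$, and $-\Delta P=2-144\ell^{-4}\ge1$. By the maximum principle $T\le P$. Taking the infimum over $y\in S$, we find $T\le36\ell^{-4}\phi^2$. With \eqref{eq:Agmon} this gives
\begin{equation}\label{eq:second}
\int_\Omega T|Du|^2\,dx\le324\,\ell^{-4}=324\,(4C_1)^2\lambda^2 .
\end{equation}

By \eqref{eq:torsion}, \eqref{eq:first} and \eqref{eq:second}, every ground state satisfies $M[u]\ge c_0\lambda$ when $\lambda\le\eta_0$, for suitable $c_0,\eta_0>0$. In view of \eqref{eq:FH}, Theorem~\ref{thm:low} is proved.\qed

\section{Monotonicity of $\lambda_1(B)$}

In this section we prove Theorem~\ref{thm:global}. Since $\lambda_1$ is locally Lipschitz, it is strictly increasing on any interval where $\lambda_{1,+}'>0$. The statement about critical fields then follows from $\lambda_1(0)=0$ and $\lambda_1(B)\to\infty$.

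\subsection{Coordinate changes}~\\
Let $\Gamma=\{x_2>g_0(x_1)\}$ be a sector or a half-plane, and let $\Omega'=\{x_2>g(x_1)\}$, where $g-g_0$ is $\delta$-Lipschitz. The shear
\[
(x_1,x_2)\mapsto\big(x_1,\,x_2-g(x_1)+g_0(x_1)\big)
\]
maps $\Omega'$ onto $\Gamma$, preserves area, and changes the form $x_1\,dx_2$ by the differential of a locally Lipschitz function. Combined with a change of gauge, it defines a unitary map $v\mapsto\tilde v$ with
\begin{equation}\label{eq:shear}
(1+\delta)^{-2}Q_{\Gamma,B}[\tilde v]\le Q_{\Omega',B}[v]\le(1+\delta)^2Q_{\Gamma,B}[\tilde v].
\end{equation}
In particular, $\mu_1(\alpha)\to\Theta_0$ as $\alpha\to\pi$. We use \eqref{eq:shear} together with the IMS localization formula and the standard bound $Q_{\Omega,B}[v]\ge B\|v\|_2^2$ for $v\in H_0^1(\Omega)$, see \cite{FHbook}.

\subsection{Domains close to a disc}~\\
Suppose that (1) fails for every $\varepsilon_0$. Then there are convex domains with $(1-\frac1n)\D\subset\Omega_n\subset\D$, fields $B_n>0$ and ground states $u_n$ such that $M[u_n]\le0$. Theorems~\ref{thm:high} and~\ref{thm:low} imply
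\begin{equation}\label{eq:window}
\eta_0B_n<\lambda_{1,\Omega_n}(B_n)\le B_n/2 .
\end{equation}
A constant trial function gives $\lambda_{1,\Omega_n}(B)\le B^2/4$, so $B_n\ge4\eta_0$.

Every exterior unit normal $\nu$ to a supporting line at $x\in\partial\Omega_n$ satisfies $\nu\cdot x\ge1-\frac1n$, hence $|\nu-x|^2\le2/n$. Given $\delta>0$, there is therefore a radius, independent of $n$, within which $\partial\Omega_n$ is a $\delta$-Lipschitz graph around each of its points, for all large $n$. Choose $\delta$ so that $(1+\delta)^{-2}\Theta_0\ge0.55$. By \eqref{eq:shear} and the IMS formula,
\[
\lambda_{1,\Omega_n}(B)\ge0.55\,B-C,
\]
with $C$ independent of $n$ and $B$. By \eqref{eq:window}, the sequence $B_n$ is bounded.

We may thus assume that $B_n\to B\in(0,\infty)$. Lemma~\ref{lem:cont} gives a ground state $u$ on $\D$ with $M[u]\le0$, so $\lambda_{1,\D}$ has a non-positive right derivative at $B$. But it is proved in \cite[Section~3]{LS} that each angular momentum branch of the disc has strictly positive derivative at every $B>0$ where it equals the ground state energy, crossing points included. This is a contradiction, and (1) follows.

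\subsection{Domains with a sharp corner}~\\
If $\alpha(x)=\alpha$, then $\Omega$ lies in a sector of opening $\alpha$ with vertex $x$, so $r(x,L)\le\alpha L/2$. This is also true for all dilates of $\Omega$. Optimizing over $L$ in Lemma~\ref{lem:trial}, we obtain
\[
\lambda_1(B)\le48\,\alpha B\qquad\text{for all }B>0 .
\]
Part (2) follows from Theorem~\ref{thm:low}, with $\alpha_0=\eta_0/48$.

\subsection{Strong fields}~\\
Near any $x\in\partial\Omega$, the domain is the epigraph of a convex function $g$, and its tangent sector is the epigraph of a function $g_0$. The Lipschitz constant of $g-g_0$ tends to zero as the neighborhood shrinks. Transplanting rescaled, compactly supported trial states from the sector by \eqref{eq:shear}, we get $\limsup\lambda_1(B)/B\le\Lambda$. Conversely, for each $\delta>0$, a finite partition of unity gives
\[
\lambda_1(B)\ge(1+\delta)^{-2}B\min_{x\in X_\delta}\mu_1(\alpha(x))-C_\delta ,
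\]
where $X_\delta\subset\partial\Omega$ is a finite set, which we take to contain a point with $\alpha(x)=\pi$. Hence $\Lambda>0$ and $\lambda_1(B)/B\to\Lambda$. If $\Lambda=\Theta_0$, the assertion in (3) follows from Theorem~\ref{thm:high}.

Suppose now that $\Lambda<\Theta_0$. We adapt the gauge argument of \cite{FH2}. Fix $\Lambda'\in(\Lambda,\Theta_0)$. The exterior angles of $\Omega$ have sum at most $2\pi$, so the set
\[
\Sigma=\{x\in\partial\Omega:\mu_1(\alpha(x))\le\Lambda'\}
\]
is finite, and it is non-empty. Let $\varrho=\dist(\cdot,\Sigma)$. Take a fine partition of unity as above, and split the piece at each point of $\Sigma$ in two by cut-off functions of the polar angle. Each of the two parts meets only one side of the corner, and that side is a graph with small Lipschitz constant. The gradients of all the cut-off functions are bounded by $C/\varrho$. Applying the IMS formula and \eqref{eq:shear} to $\varrho u$, and using \eqref{eq:IMS}, we get
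\[
\Lambda'B\|\varrho u\|_2^2-C\le Q_{\Omega,B}[\varrho u]\le\lambda_1(B)\|\varrho u\|_2^2+1 .
\]
Thus $\|\varrho u\|_2^2\le C/B$ for large $B$.

Choose a smooth real function $\phi$ with $\nabla\phi=\F$ at the points of $\Sigma$, so that $|\F-\nabla\phi|\le C\varrho$. For $|t|<1$, the trial state $e^{itB\phi}u$ gives
\[
\lambda_1((1+t)B)\le\lambda_1(B)+tBM[u]+Ct^2B .
\]
We divide by $|t|B$, let $B\to\infty$, and then let $t\to0$ from both sides. This shows that $M[u]\to\Lambda$ for any choice of ground states, which completes the proof of Theorem~\ref{thm:global}.\qed

\section{Simply connected domains}

We prove Theorem~\ref{thm:critical} by first destroying monotonicity for a Steklov problem on the disc, and then simulating that problem with a Neumann condition.

\subsection{The Steklov problem}~\\
Let $\chi\in C_0^\infty((0,1))$ be a real function, to be chosen below. In polar coordinates we use the vector potential $a(r)\,d\theta$, where
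\[
a(r)=\tfrac12r^2+\varepsilon\chi(r).
\]
Its field is $\beta=1+\varepsilon\varphi$, with $\varphi=\chi'/r$. For $m\in{\mathbb Z}$ and $B>0$, set
\begin{equation}\label{eq:Steklov}
\sigma_m^\varepsilon(B)=\min_{f(1)=1}\int_0^1\Big(|f'|^2+\frac{(m-Ba)^2}{r^2}|f|^2\Big)r\,dr,\qquad\sigma^\varepsilon=\inf_m\sigma_m^\varepsilon .
\end{equation}
For fixed $m$ these coercive forms depend analytically on $(\varepsilon,B)$, and so do the minima and the minimizers. When $\varepsilon=0$ we omit the superscript and denote the minimizer by $f_m$. It is the regular solution of the radial equation with $f_m(1)=1$, and $\sigma_m=f_m'(1)$.

\begin{proposition}\label{prop:Steklov}~\\
One can choose $\chi$ so that, for all small $\varepsilon>0$, there exist $2<B_1<B_2<4$ with
\[
\sigma^\varepsilon(B_1)>\sigma_1^\varepsilon(B_2).
\]
\end{proposition}

\begin{proof}
{\it Step 1: the uniform field.}
The facts in this step go back to \cite{HN}; we derive them for completeness. Up to normalization, $f_m$ is a function of $\sqrt B\,r$, and it solves $(r\partial_r)^2f_m=(m-Br^2/2)^2f_m$. Consequently
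\begin{equation}\label{eq:Riccati}
2B\sigma_m'(B)=(B/2-m)^2-\sigma_m(B)^2 .
\end{equation}
We have $\sigma_1(2)>0$, and the trial function $f=r$ gives $\sigma_1(4)\le2/3$. So there exists $B_*\in(2,4)$ with
\[
\sigma_1(B_*)=\zeta:=B_*/2-1>0 .
\]
At $B=B_*$ we then have $f_1'(1)=\zeta$ and $f_1''(1)=\zeta^2-\zeta$.

The components of $\nabla+iB\F$ commute with those of $D$. Applying them to $f_1e^{i\theta}$, we see that
\[
g_0=f_1'+\Big(\frac1r+\frac{Br}2\Big)f_1,\qquad g_2=f_1'-\Big(\frac1r+\frac{Br}2\Big)f_1
\]
are regular solutions of the radial equations with $m=0$ and $m=2$. At $B=B_*$,
\[
g_0(1)=B_*,\quad g_0'(1)=B_*\zeta,\qquad g_2(1)=-2,\quad g_2'(1)=-4\zeta .
\]
Together with \eqref{eq:Riccati}, this gives at $B_*$
\begin{equation}\label{eq:crossing}
\sigma_0=\sigma_1=\zeta,\quad\sigma_2=2\zeta,\quad\sigma_0'=\frac{2\zeta+1}{2B_*},\quad\sigma_1'=0,\quad\sigma_1''=\frac\zeta{2B_*}.
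\end{equation}

\smallskip\noindent{\it Step 2: the perturbed crossing.}
For small $\varepsilon$ we have $0\le a\le1/2$ on $[0,1]$. If $B<4$, comparison of the potentials in \eqref{eq:Steklov} shows that $\sigma_m^\varepsilon\ge\sigma_0^\varepsilon$ for $m<0$, and that $\sigma_m^\varepsilon\ge\sigma_1^\varepsilon$ for $m\ge3$. By \eqref{eq:crossing} and continuity,
\[
\sigma^\varepsilon=\min(\sigma_0^\varepsilon,\sigma_1^\varepsilon)\qquad\text{for }(\varepsilon,B)\text{ near }(0,B_*).
\]
The implicit function theorem gives a crossing point $B(\varepsilon)$ of these two branches, with $B(0)=B_*$. Just to the right of $B(\varepsilon)$ we have $\sigma^\varepsilon=\sigma_1^\varepsilon$. It is therefore enough to make the slope
\[
p(\varepsilon)=(\sigma_1^\varepsilon)'(B(\varepsilon))
\]
negative for small $\varepsilon>0$. Note that $p(0)=0$.

By \eqref{eq:Steklov},
\[
\partial_\varepsilon\sigma_m^\varepsilon\big|_{\varepsilon=0}=\int_0^1\chi\,k_m\,dr,\qquad k_m(r,B)=\frac{2B}r\Big(\frac{Br^2}2-m\Big)f_m(r)^2 .
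\]
Hence $B'(0)=-(\sigma_0')^{-1}\int_0^1\chi\,(k_0-k_1)\,dr$, and
\[
p'(0)=\int_0^1\chi\,\Xi\,dr,\qquad\Xi=\partial_Bk_1-\frac{\zeta}{2\zeta+1}(k_0-k_1),
\]
where all terms are evaluated at $B_*$. The function $\Xi$ is continuous on $(0,1]$. Since $k_m(1,B)=B^2-2mB$,
\[
\Xi(1)=2B_*-2-\frac{2B_*\zeta}{2\zeta+1}=2\zeta+\frac{B_*}{2\zeta+1}>0 .
\]
We choose $\chi\le0$, not identically zero, and supported where $\Xi>0$. Then $p'(0)<0$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}~\\
Fix $\varepsilon$, $B_1$ and $B_2$ as in Proposition~\ref{prop:Steklov}. Write $s_1=\sigma^\varepsilon(B_1)$ and $s_2=\sigma_1^\varepsilon(B_2)$, and choose $s_*\in(s_2,s_1)$. For $R>1$ and $s>0$, define
\[
\omega_R(s)=\min_{g\in H^1(1,R)\setminus\{0\}}\frac{s|g(1)|^2+\int_1^R|g'|^2\,r\,dr}{\int_1^R|g|^2\,r\,dr}.
\]
A minimizer satisfies $g'(1)=sg(1)$, so it does not vanish at $r=1$. It follows that $\omega_R$ is strictly increasing. Moreover $\omega_R(s)\le2s/(R^2-1)$. We can therefore fix $R$ so large that
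\begin{equation}\label{eq:R}
\omega_R(s_*)\le\Big(1-\frac{s_*}{s_1}\Big)\lambda^\beta_{1,\D}(B_1).
\end{equation}
We look for a domain of the form $\Omega=\{r<{\mathcal R}(\theta)\}$, where ${\mathcal R}$ is smooth and $1\le{\mathcal R}\le R$. Let $Q^\beta_{\Omega,B}$ denote the quadratic form with the potential $Ba\,d\theta$.

\smallskip\noindent{\bf Lower bound at $B_1$.}
By Fourier decomposition, $Q^\beta_{\D,B_1}[v]\ge s_1\int_0^{2\pi}|v(1,\theta)|^2\,d\theta$. Dropping the angular energy outside $\D$, we get
\begin{multline*}
Q^\beta_{\Omega,B_1}[v]\ge\Big(1-\frac{s_*}{s_1}\Big)Q^\beta_{\D,B_1}[v]\\
+\int_0^{2\pi}\Big\{s_*|v(1,\theta)|^2+\int_1^{{\mathcal R}(\theta)}|\partial_rv|^2\,r\,dr\Big\}\,d\theta .
\end{multline*}
Extending $v$ by a constant along each ray up to $r=R$, we see that the expression in braces is at least $\omega_R(s_*)\int_1^{{\mathcal R}(\theta)}|v|^2\,r\,dr$. With \eqref{eq:R}, this shows that for every choice of ${\mathcal R}$,
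\begin{equation}\label{eq:lower}
\lambda^\beta_{1,\Omega}(B_1)\ge\omega_R(s_*).
\end{equation}

\smallskip\noindent{\bf Upper bound at $B_2$.}
Divide the circle into $n$ equal arcs with midpoints $\theta_k$. Choose ${\mathcal R}_n$ equal to $1$ near the endpoints of the arcs, and equal to $R$ outside a set of measure at most $1/n$. The resulting domain $\Omega_n$ is the unit disc with $n$ narrow petals attached.

Let $f$ be the minimizer for $\sigma_1^\varepsilon(B_2)$, and let $g$ be the minimizer for $\omega_R(s_2)$ with $g(1)=1$. Put $\xi_n(r)=\min\{1,n(r-1)\}$ for $r\ge1$. We define $v_n=f(r)e^{i\theta}$ in $\D$, and in the $k$-th petal
\[
v_n=g(r)\exp\Big(i\theta+i\big(B_2a(r)-1\big)\xi_n(r)(\theta-\theta_k)\Big).
\]
The two definitions agree at $r=1$, so $v_n\in H^1(\Omega_n)$.

In the petals, the angular energy density is $r^{-2}(B_2a-1)^2(1-\xi_n)^2g^2$. It is bounded, and it vanishes for $r\ge1+1/n$. Since $|\theta-\theta_k|\le\pi/n$, the radial derivative of the phase is bounded for $r<1+1/n$, and is ${\mathcal O}(1/n)$ elsewhere. Therefore
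\[
\lim_{n\to\infty}\frac{Q^\beta_{\Omega_n,B_2}[v_n]}{\|v_n\|_2^2}=\frac{s_2+\int_1^R|g'|^2\,r\,dr}{\int_0^1f^2\,r\,dr+\int_1^Rg^2\,r\,dr}\le\omega_R(s_2)<\omega_R(s_*).
\]
By \eqref{eq:lower}, $\lambda^\beta_{1,\Omega_n}(B_2)<\lambda^\beta_{1,\Omega_n}(B_1)$ for large $n$. This proves Theorem~\ref{thm:critical}.\qed

\end{document}
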